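# Lyapunov functions for parabolic equations on the circle without reflection symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $C^2$ parabolic equation $u_t=F(u,u_x,u_{xx})$ on the circle has, on each bounded set, a Lyapunov function $\int L(u,u_x)\,dx$ with $L_{pp}>0$. It decreases strictly except on equilibria and rotating waves, and these are exactly its critical points. No reflection symmetry, growth condition or nondegeneracy is assumed. For dissipative semilinear equations, one Lagrangian works on the whole phase space. An example shows that $L$ must in general depend on the length of the circle.

## 1. Introduction

Consider
$$u_t=F(u,u_x,u_{xx}),\qquad x\in S^1=\mathbb R/\mathbb Z,\tag{1}$$
where $F=F(u,p,w)$ and $F_w>0$. Write $F[u]$ for the right-hand side and $\|\cdot\|$ for the $L^2(S^1)$ norm. Put
$$d(u)=\min_{c\in\mathbb R}\|F[u]+cu_x\|.$$
We call $u$ a *wave* if $d(u)=0$, that is, if $u(x-ct)$ solves (1) for some $c$. The waves are the equilibria and the profiles of rotating waves.

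### Known results

For separated boundary conditions, Zelenyak [Z] and Matano [M] constructed Lyapunov functions for quasilinear equations. Lappicy and Fiedler [LF] extended this to fully nonlinear equations, on bounded sets. Lappicy and Beatriz [LB] treated degenerate equations.

On the circle, the best result I know is that of Fiedler, Grotta-Ragazzo and Rocha [FGR]. They give an explicit Lyapunov function for the reflection symmetric semilinear equation $u_t=u_{xx}+\bar f(u,u_x^2/2)$, provided all solutions of $dq/du=-\bar f(u,q)$ exist globally. They note that the fully nonlinear equivariant case is open. They also note that without reflection symmetry, rotating waves rule out a function that decreases strictly off equilibria.

The semilinear equation without reflection symmetry has instead been studied with zero numbers. These give convergence to waves [AF, M], the heteroclinic connections [FRW], and the nonwandering set [SWZ].

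### New results

A *Lagrangian* is a function $L(u,p)$ such that $L,L_p,L_{pp}$ are continuous and $H=pL_p-L$ is $C^1$. Define
$$V(u)=\int_{S^1}L(u,u_x)\,dx,\qquad E_H[u]=L_{pp}u_{xx}+H_u,\qquad D_H(u)=\int_{S^1}E_H[u]\,F[u]\,dx.$$
The $L^2$-gradient of $V$ is $-E_H$. This follows by integration by parts, after mollifying $L$ in $u$. Hence $\frac d{dt}V=-D_H$ along classical solutions.

**Theorem 1.** *Let $F\in C^2(\mathbb R^3)$, $F_w>0$, and $R>0$. There are a Lagrangian on $[-R,R]^2$ with $L_{pp}>0$ and a constant $\kappa>0$ such that*
$$D_H(u)\ge\kappa\,d(u)^2,\qquad \kappa\,d(u)\le\|E_H[u]\|\le\kappa^{-1}d(u)\tag{2}$$
*for all $u\in C^2(S^1)$ with $|u|,|u_x|,|u_{xx}|\le R$. If $F$ is affine in $w$, the bound on $u_{xx}$ is not needed.*

Thus the critical points of $V$ are exactly the waves, and
$$\frac d{dt}V(u)\le-\kappa\min_c\int_{S^1}(u_t+cu_x)^2\,dx.$$
The proof also covers $F=w+\bar f(u,p^2/2)$ with $\bar f$ only $C^1$, as in [FGR].

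**Corollary.** *On this bounded set, a Lyapunov function that decreases strictly off equilibria exists if and only if the set contains no rotating wave of nonzero speed. In particular, one exists whenever $F$ is even in $p$.*

This settles, on bounded sets, the fully nonlinear equivariant case raised in [FGR, §6].

**Theorem 2.** *Let $F=w+f(u,p)$ with $f\in C^2$. Assume $uf(u,0)<0$ for $|u|\ge M$, and $|f|\le C(u)(1+p^2)$ with $C(\cdot)$ continuous. Then there is a Lagrangian on $\mathbb R^2$ with $L_{pp}>0$ such that $D_H\ge0$ on $C^2(S^1)$, with equality exactly at the waves.*

Unlike the Lagrangian of [FGR], ours is not explicit, and it depends on the length of the circle. This dependence cannot be avoided.

**Proposition 3.** *For $u_t=u_{xx}+uu_x+u-u^3$, no Lagrangian on $[-2,2]^2$ with $L_{pp}>0$ makes $V$ nonincreasing on circles of all lengths.*

**Method.** A family of travelling wave orbits that separates the phase plane gives a degenerate Lyapunov function, even when the speed varies from orbit to orbit. Such families need not fill the plane, so we combine them by induction on the range of $u$.

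The relation between Lagrangians and first integrals comes from [Z, M, FGR]. Continuing periodic orbits by adjusting the speed comes from rotated vector fields [D] and the freezing construction of [FRW]. For the comparison of curves $(u,u_x)$ with wave orbits, see [P].

## 2. Preliminaries

Along a function $u$ we write $p=u_x$ and $w=u_{xx}$. Its *curve* is $x\mapsto(u,p)$. Unmarked integrals are over $S^1$, and $\operatorname{osc}$ denotes oscillation along the curve. Constants $C,\gamma>0$ do not depend on $u$.

### The wave equation

Let $\zeta$ be smooth and bounded, with $0\le\zeta'\le1$ and $\zeta(t)=t$ on $[-R,R]$. Replace $F$ by $F(\zeta(u),\zeta(p),\zeta(w))+w-\zeta(w)$. If $F$ is affine in $w$, use $F(\zeta(u),\zeta(p),w)$ instead. Then $\mu\le F_w\le1/\mu$ for some $\mu\in(0,1]$.

The equation $F+cp=0$ is now equivalent to
$$u''=g_c(u,u'),\qquad g_c(u,p)=h(u)+pB(u,p,c).\tag{3}$$
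Here $h\in C^1$. The function $B$ is continuous, bounded for bounded $c$, and locally Lipschitz in $p$, and $-1/\mu\le B_c\le-\mu$. Besides $F\in C^1$, these are the only regularity properties we use. They also hold in the $C^1$ class of [FGR].

Define $c_s=-F_p(s,0,h(s))$, so that $B(s,0,c_s)=0$. The mean value theorem gives
$$F+cp=k\,(w-g_c),\qquad \mu\le k\le1/\mu.\tag{4}$$

### Energies

An *energy* is a $C^1$ function $H$ with $H_p=p\rho$, where $\rho=\rho_H$ is continuous. It comes from the Lagrangian
$$L=\int_0^p(p-q)\rho(u,q)\,dq-H(u,0),$$
for which $L_{pp}=\rho$. So it suffices to construct energies.

For a compact interval $I$, let $I_\delta$ be its closed $\delta$-neighbourhood, and let
$$X(I)=\{u\in W^{2,2}(S^1):u(S^1)\subset I,\ |u_x|\le R\}.$$
Since $pE_H=\partial_xH$, on $X(I)$ we have
$$\int pE_H=0,\qquad |D_H|\le\|E_H\|\,d,\qquad \operatorname{osc}H\le R\|E_H\|.\tag{5}$$
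In particular, an estimate $D_H\ge\gamma\|E_H\|^2-Cd^2$ implies $\|E_H\|\le C'd$. Also, $D_H\ge\kappa d^2$ implies $\|E_H\|\ge\kappa d$.

**Lemma 4.** *On $X(I)$ we have $\|w\|\le C(1+d)$. Every energy with $\rho>0$ satisfies*
$$D_H\ge\gamma d^2-C,\qquad\|E_H\|\le C(1+d).\tag{6}$$
*If $u_n\in X(I_{1/n})$ and $d(u_n)\to0$, a subsequence converges in $C^1$ to a wave in $X(I)$.*

*Proof.* Since $w\perp p$, we have $\|w\|d\ge\int wF\ge\mu\|w\|^2-C\|w\|$. Also $d\le C(1+\|w\|)$, and $E_HF\ge\gamma w^2-C$ pointwise. This proves the estimates, and gives a subsequence converging in $C^1$.

If the limit is nonconstant, the minimizing speeds are bounded, and (4) shows that the limit solves (3). Suppose the limit is a constant $s$. Both $\int F[u_n]$ and $\int w_nF[u_n]$ tend to zero. So does $\int w_nF(u_n,p_n,0)$, because $\int w_n=0$. Hence $\|w_n\|\to0$, and $F(s,0,0)=0$. ∎

### Tubes

Let $A$ be $C^1$, with $\nabla A\ne0$, on a region without rest points of (3). Suppose each level curve of $A$ is an orbit of speed $c(A)$, with $c(\cdot)$ continuous, and put $g=g_{c(A)}$. Then $pA_u+gA_p=0$. So $A$ is an energy, with
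$$\rho_A=A_p/p=-A_u/g\ne0,\qquad E_A=\rho_A(w-g).$$

Suppose the level curves separate the strip under consideration. Choose $\psi$ with $\psi'$ compactly supported and $\psi'\rho_A\ge0$. Extend $H=\psi(A)$ by constants on the two sides. We call $H$ a *tube*. The term $c(A)pE_H$ is an $x$-derivative, so (4) gives
$$D_H=\int E_H\,(F+c(A)p)\ \ge\ \mu\int\rho\,(w-g)^2.\tag{7}$$
If $\rho\le\rho_1$ along the curve, the right side is at least $\mu\|E_H\|^2/\rho_1$. By (5), a tube therefore satisfies
$$\|E_H\|\le Cd,\qquad D_H\ge\gamma(\operatorname{osc}H)^2.\tag{8}$$

## 3. Good intervals

Call $I$ *good* if, for some $\delta>0$, an energy on $I_\delta\times[-R,R]$ with $\rho>0$ satisfies (2) on $X(I_\delta)$. We must show that $[-R,R]$ is good.

Call a point $s$ *tame* if $h(s)\ne0$ or $h'(s)>-1$.

**Lemma 5.** *If $s$ is tame, then $\{s\}$ is good, and $\|w\|\le Cd$ on $X(\{s\}_\delta)$ for small $\delta$.*

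*Proof.* Wirtinger's inequality and the identity $\int p^4=-3\int(u-\min u)p^2w$ give
$$\|p\|\le\|w\|/2\pi,\qquad\|p^2\|\le3(\operatorname{osc}u)\|w\|.\tag{9}$$
Take $H=p^2/2-\int_s^uh$, so that $E:=E_H=w-h(u)$.

For small $\delta$ we have $\|w\|\le2\|E\|$. If $h'(s)>-1$, this follows from $\int Ew=\|w\|^2+\int h'p^2\ge\|w\|^2/2$. If $h(s)\ne0$, it follows from $\|w-h(s)\|^2=\|w\|^2+h(s)^2$ and $|h(u)-h(s)|\le|h(s)|/2$.

As $\delta\to0$ we have $|B(u,p,c_s)|\le o(1)+C|p|$, so (9) gives $\|pB\|\le o(1)\|E\|$. By (4), $F+c_sp=k(E-pB)$. Hence $D_H\ge\mu\|E\|^2/2$ and $d\le2\|E\|/\mu$. Now use (5). ∎

A periodic orbit of (3), of any period, consists of an upper and a lower graph over its range.

**Lemma 6.** *Each periodic orbit has an annular neighbourhood foliated by periodic orbits. The label $A=\max u$ and the speed $c(A)$ are $C^1$, and $\rho_A>0$.*

*If $h(s)=0>h'(s)$, the same holds on a punctured disc about $(s,0)$, with $A=\max u-s$. There $A^2$ is an energy with $\rho>0$ on the full disc.*

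*Curves in the annulus or disc satisfy $d\le C\|w-g_{c(A)}\|$.*

*Proof.* Let $U$ solve (3) with $U(0)=A$ and $U'(0)=0$. Let $\Pi(A,c)$ be its next maximum, attained at $x=T$. At a periodic orbit, let $\phi$ be the variation of $U$ in a direction $(\dot A,\dot c)$. Then $W=U'\phi'-U''\phi$ satisfies
$$W'=(\partial_pg_c)W+\dot c\,B_cU'^2,\qquad W(0)=|U''(0)|\dot A,\qquad W(T)=|U''(0)|\dot\Pi.$$
Taking $\dot A=0$ shows $\Pi_c\ne0$. So $\Pi(A,c)=A$ defines a $C^1$ function $c(A)$.

Along this family, with $\dot A=1$, the function $W\exp(-\int_0^x\partial_pg_c)$ is monotone on $[0,T]$ and positive at both ends. Thus $W>0$. Since $W$ is the Jacobian of $(x,A)\mapsto(U,U')$, the orbits foliate an annulus, and $\rho_A=1/W$.

Near $(s,0)$, put $(u,p)=(s+\varepsilon v,\varepsilon q)$. As $\varepsilon\to0$, the equation converges to $v''=h'(s)v+B(s,0,c)v'$, locally in $C^1$ with respect to $(v,q,c)$. At $c=c_s$ the limiting orbits are ellipses. The construction above is stable under $C^1$ perturbation, and its local uniqueness makes different scales agree. The rescaled speeds converge in $C^1$ to $c_s$, and the rescaled labels to $(v^2+q^2/|h'(s)|)^{1/2}$. Therefore
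$$A\rho_A\to1/|h'(s)|\ \text{ as }A\to0,\qquad |\nabla A|+A|c'(A)|\le C,\qquad |p|\le CA.$$
This proves the assertion about $A^2$.

Finally, shrink the annulus or disc slightly, and put $e=\|w-g_{c(A)}\|$. From $\partial_xA=A_p(w-g_{c(A)})$ we get $\operatorname{osc}A\le Ce$. Let $\bar A$ be the maximum of $A$ on the curve. In both cases $|p|\,|c(A)-c(\bar A)|\le C(\bar A-A)$. Thus $d\le\|F+c(\bar A)p\|\le Ce$. ∎

**Lemma 7.** *The range $I$ of a periodic orbit is good if all its shorter subintervals are good. Every point is good.*

*Proof.* Normalize the label affinely so that the orbit is $A=0$ and the annulus is $|A|<5$. Extend $A$ by $-5$ inside and by $5$ outside. Take $\delta$ so small that $A\le\frac12$ on $I_\delta\times\{0\}$. Choose:

- a tube $H_0=\psi(A)$ with $\psi'>0$ exactly on $(-4,4)$;
- an energy $H_1$ showing that the range of the orbit $A=-1$ is good;
- a smooth $\chi$ with $\chi=1$ on $(-\infty,-3]$ and $\chi=0$ on $[-2,\infty)$;
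- $H_2=\int_0^pq\rho_2(u,q)\,dq$, with $\rho_2\ge0$ smooth, zero on $\{A\le1\}$ and positive on $\{A\ge2\}$.

Then $H_2=0$ on $\{A\le1\}$. For large $N_0$, the energy $H_*=\chi(A)H_1+H_2+N_0H_0$ has $\rho>0$. We check that $H_*+NH_0$ satisfies (2) for large $N$. Every curve meets $p=0$, so one of three cases holds.

(i) The curve lies in $\{A\le-3\}$. Then use (2) for $H_1$ and (8) for $H_0$.

(ii) It lies in $\{-\frac72\le A\le-\frac32\}$ or in $\{-2\le A\le1\}$. Then Lemma 6, (7) and (8) give $D_{H_0}\ge\gamma d^2$ and $\|E_A\|\le Cd$. Since $E_{\chi H_1}=\chi E_{H_1}+H_1\chi'E_A$, we get $\|E_{H_*}\|\le Cd$. So $D_{H_*}\ge-Cd^2$.

(iii) The values of $A$ cover a subinterval of $[-\frac72,1]$ of length $\frac12$. Then $D_{H_0}$ and $d$ are bounded below, by (5) and (8). Apply (6) to $H_*$.

At a point that is not tame, use the disc of Lemma 6, scaled to be $A<5$. Omit $\chi H_1$, and take $\psi=A^2$ near $0$ with $\psi'>0$ exactly on $(0,4)$. Curves in $\{A\le1\}$ are treated as in (ii), and the others as in (iii). ∎

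## 4. A shortest bad interval

Suppose $[-R,R]$ is not good. Goodness is an open condition on the endpoints, so there is a shortest subinterval $I=[\alpha,\beta]$ that is not good. **We fix $I$ until the end of §6.**

By Lemma 7, $\alpha<\beta$ and $I$ is not the range of a periodic orbit. The substitutions $x\mapsto-x$ and $u\mapsto-u$ preserve this setting, so each statement below has mirror versions.

Call a set $Y$ of functions *negligible* if there is $\gamma>0$ with the following property. For every $\varepsilon>0$ there are $\delta>0$ and an energy with $\rho\ge0$ such that
$$D_H\ge\gamma\mathbf 1_Y-\varepsilon d^2,\qquad\|E_H\|\le C_\varepsilon d\qquad\text{on }X(I_\delta).\tag{10}$$
Subsets and finite unions of negligible sets are negligible.

**Lemma 8.** *No energy $H_*$ with $\rho>0$ satisfies (2) on $X(I_\delta)\setminus Y$ with $Y$ negligible.*

*Proof.* Otherwise (6) gives $D_{H_*}\ge\kappa d^2-N\gamma\mathbf 1_Y$ for some $\kappa,N>0$. Take $H$ from (10) with $\varepsilon=\kappa/2N$, decreasing $\delta$ if necessary. Then $D_{H_*+NH}\ge\kappa d^2/2$. By (5) and (10), $d$ is bounded below on $Y\cap X(I_\delta)$. So (6) gives $\|E_{H_*}\|\le Cd$ there too. Thus $I$ is good, a contradiction. ∎

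Let $Y(J)$ be the set of functions whose range meets $J$. Let $S(a,b)$ be the set of those whose range contains $[a,b]$.

Call a zero $s\in I$ of $h$ a *pinch* if, for some $K>0$, all the sets
$$Y_\lambda=\{u:\ u_x\ge\lambda+K|u-s|\text{ somewhere}\},\qquad\lambda>0,$$
are negligible. Put $\theta(u)=\int_s^u(\lambda+K|v-s|)^{-1}dv$. For $u\notin Y_\lambda$ we have $\partial_x\theta(u)<1$. Since the circle has length one,
$$\operatorname{osc}\theta(u)\le1\qquad(u\notin Y_\lambda).\tag{11}$$

**Lemma 9.** *(a) $Y(J)$ is not negligible for any nonempty open interval $J\subset I$. (b) There is no tame pinch in $(\alpha,\beta)$.*

*Proof.* For $s\in(\alpha,\beta)$, the intervals $[\alpha,s]$ and $[s,\beta]$ are good, with energies $H_1$ and $H_2$. Both are valid on some interval $|u-s|\le\sigma$. Let $\chi(u)$ decrease from $1$ to $0$ inside that interval, and set
$$H_*=\chi H_1+(1-\chi)H_2-\int_s^u\chi'(v)(H_1-H_2)(v,0)\,dv.$$
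This energy has $\rho>0$, and
$$E_{H_*}=\chi E_{H_1}+(1-\chi)E_{H_2}+\chi'(u)\,O(p^2),\tag{12}$$
with a constant independent of $\chi$.

For (a), take $s\in J$ and $\operatorname{supp}\chi'\subset J$, and apply Lemma 8.

For (b), let $s$ be a tame pinch. Decrease $\sigma$ so that Lemma 5 applies on $|u-s|\le\sigma$. Take $\chi=\chi_0(\theta/n)$, where the fixed function $\chi_0$ decreases from $1$ to $0$ on $[-1,1]$. Given $n$, choose $\lambda$ so small that $|\theta|\le n+1$ implies $|u-s|<\sigma$.

Let $u\notin Y_\lambda$. If its range misses $\{|\theta|<n\}$, then (2) is inherited from $H_1$ or $H_2$. Otherwise, (11) shows that $|u-s|<\sigma$ and $\operatorname{osc}\chi\le C/n$. It also shows that $\theta'$ varies by a factor at most $e^K$ on the range, so $|\chi'(u)|\operatorname{osc}u\le C/n$. By (9) and Lemma 5, $\|\chi'p^2\|\le Cd/n$. Hence, for some constant $t\in[0,1]$,
$$\|E_{H_*}-tE_{H_1}-(1-t)E_{H_2}\|\le Cd/n.$$
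This difference is orthogonal to $p$, so it contributes at most $Cd^2/n$ to $D_{H_*}$ in absolute value. For large $n$, $H_*$ satisfies (2) off $Y_\lambda$. This contradicts Lemma 8. ∎

Off the axis $p=0$, orbits of (3) are graphs $p=P(u)$ with
$$P'=\frac{h(u)}P+B(u,P,c).\tag{13}$$
Solutions do not blow up, and $P^2$ is Lipschitz, uniformly for bounded data and speeds. Comparison with straight lines, using the Lipschitz bound for $h$, gives two facts about positive solutions on $I_1$.

**(L1)** If $h(s)=0$, then $P(u)\le P(s)+K|u-s|$, where $K$ depends only on a bound for $|c|$.

**(L2)** There is $c_*$ with the following property. If $h(s)\ge0$ and $c\le-c_*$, a solution positive at $s$ stays above $u-s$ to the right of $s$. If $h(s)\le0$ and $c\ge c_*$, it stays above $s-u$ to the left of $s$.

**Lemma 10.** *(a) A uniform limit of solutions positive on $I$, with bounded speeds, is positive on $(\alpha,\beta)$.*

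*(b) If $h(\beta)=0$ and $a<\beta$, then $S(a,b)$ is negligible for all $b<\beta$ close to $\beta$.*

*Proof.* Let $P$ be a solution positive on $I$. Solutions of the same speed just below $P$ form a tube over some $I_\delta$. Every curve meets $p=0$, so by (8) the set $\{u:u_x\ge P(u)\text{ somewhere}\}$ is negligible. By (L1), a zero $s$ of $h$ is therefore a pinch if there are such solutions with bounded speeds and $P(s)\to0$.

(a) Let $P$ be the limit, and assume the speeds converge to $c$. Then $(P^2/2)'=h+PB$. So an interior zero $s$ of $P$ is a zero of $h$, and it is a pinch.

Suppose $h'(s)<0$. Then $P>0$ on a punctured neighbourhood of $s$, and $P\le K|u-s|$. So for some $\sigma>0$, we have $h/P\le-\sigma$ just right of $s$ and $h/P\ge\sigma$ just left of $s$. Since $P(s)=0$, equation (13) forces both $B(s,0,c)\ge\sigma$ and $B(s,0,c)\le-\sigma$. This is impossible. Hence $s$ is tame, contradicting Lemma 9(b).

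(b) By (L2), all solutions of speed $c_*$ with $P(\beta)>0$ are positive on $I$. So $\beta$ is a pinch. For $b$ near $\beta$ and small $\lambda$ we have $\theta(b)-\theta(a)>1$. Then $S(a,b)\subset Y_\lambda$ by (11). ∎

## 5. Two barriers

If $h(a)>0$, the orbit through $(a,0)$ has an upper and a lower *branch* to the right of $a$. Neither can vanish while $h>0$. We say that a solution of (13) *passes $\beta$* if it stays nonzero up to and including $u=\beta$.

**Lemma 11.** *Let $a\in(\alpha,\beta)$ and $h(a)>0$. Neither of the following can occur.*

*(a) There is a periodic orbit with range $[a,b']$, and $S(a,b)$ is negligible for some $b\in(a,b')$.*

*(b) For some $c_0$, both branches from $(a,0)$ with speed $c_0$ are nonzero on $(a,\beta)$, the upper branch passes $\beta$ for every $c<c_0$, and the lower branch passes $\beta$ for every $c>c_0$.*

*Proof.* Choose open intervals $J'\Subset J''\Subset J\Subset(\alpha,a)$, all close to $a$. Choose $\psi$ with $\psi'\le0$, $\operatorname{supp}\psi'\subset J$, and $\psi'=-1$ on $J''$. We show that $Y(J')$ is negligible, contradicting Lemma 9(a).

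*Construction.* In case (a), label the orbits of Lemma 6 by their minimum $A$, and take the tube $H=\psi(A)$.

In case (b), the hypothesis persists when $a$ is moved slightly to the left, because orbits of equal speed do not cross. If $h(\beta)=0$, choose $b$ by Lemma 10(b). If $h(\beta)\ne0$, then $(\beta,0)$ is not a rest point, so the branches of speed $c_0$ from $\bar J$ pass $\beta$. Then choose $b>\beta$ which they also pass. Either way $S(a,b)$ is negligible.

For small $\tau>0$, use upper branches of speed $c_0-\tau$ and lower branches of speed $c_0+\tau$, labelled by their common starting point $A\in J$. They cross $u=\beta+\delta$ if $\delta$ is small. On the axis, both sides give $A_u=1$, $A_p=0$ and $\rho_A=-1/h$. So $H=\psi(A)$, extended by constants, is an energy with $\rho\ge0$. We have $E_H=\rho(w-g)$, where $g$ is taken at speed $c_0-\tau\operatorname{sgn}p$.

*A lower bound.* Since $S(a,b)$ is negligible, it suffices in both cases to treat
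$$Y'=\{u\in Y(J'):\max u\le b\}.$$
In the region $u\le b$, $\rho$ is bounded above, and it is bounded away from zero where $A\in J''$. These bounds are uniform in small $\tau$, by $C^1$ dependence on the speed. Also $H(u,0)=\psi(u)$ there.

Along $u\in Y'$, the function $H$ takes the values $\psi(\min u)$ and $\psi(\max u)$. Hence the curve meets $\{A\in J'\}$. If it leaves $\{A\in J''\}$, then $\operatorname{osc}H$ is bounded below. If it does not, its extrema lie in $J''$. It then stays close to $(a,0)$, and so $\|w-g\|\ge\int g\ge h(a)/2$. In either event,
$$\int\rho(w-g)^2\ge\gamma\quad\text{on }Y',$$
with $\gamma$ independent of $\tau$. By (7) and (8), this settles (a).

*The error in case (b).* On each component of $\{p\ne0\}$, the increment of $H$ equals that of $\psi(u)$. So (7) is replaced by
$$D_H\ge\mu\int\rho(w-g)^2+\tau\int|p|\psi'(u)\ge\mu\int\rho(w-g)^2-C\tau\mathbf 1_{Y(J)}.$$

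No wave in $X(I)$ has range meeting $\bar J$. Constant waves are excluded by $h\ne0$. A nonconstant one, of speed $c$, would enclose a point $(a',0)$ at which (b) holds. Both branches of speed $c$ from that point would then vanish before $\beta$, contrary to (b).

By Lemma 4, $d$ is therefore bounded below on $Y(J)\cap X(I_\delta)$ for small $\delta$, independently of $\tau$. The error is thus at most $C\tau d^2$. Together with (5), this proves (10) for $Y'$. ∎

The second barrier is needed only when zeros of $h$ accumulate.

**Lemma 12.** *Suppose $h(\alpha)=h'(\alpha)=0$. Let $c$ be sufficiently close to $c_\alpha$, and let $a>\alpha$ be a zero of $h$ sufficiently close to $\alpha$. Then some solution of speed $c$ with $P(a)>0$ does not pass $\beta$.*

*Proof.* Suppose they all pass. We show that $a$ is a tame pinch, contradicting Lemma 9(b).

Put $f(u,p)=F(u,p,0)+cp$ and $\eta=\mu/1000$. We have $f(a,0)=0$ and $\nabla f(\alpha,0)=(0,c-c_\alpha)$. So we may fix $r>0$ such that $|\nabla f|\le\eta$ and $|h'|<1$ for $|u-\alpha|\le r$, $|p|\le2r$. Assume $a-\alpha<r/2$ and $\delta<r/2$.

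*Construction.* For $u\ge a$, label the solutions by $A=P(a)$. Continue them horizontally to the left, so that $A=p$ for $u\le a$, $p>0$. For $0<\lambda<r/2$ define
$$\omega(t)=\max\{0,\min(t-\lambda,\,2r-t)\},\qquad H=\int_0^At\,\omega(t)^2\,dt,$$
with $H=0$ below the curve $A=\lambda$. Take $\delta$ so small that the solution $A=\lambda/2$ is positive up to $\beta+2\delta$.

Then $\rho\ge0$ is continuous. The function $H$ is an energy, except that $H_u$ may jump along $\{u=a,\ p\ge\lambda\}$. A curve meets this set for only finitely many $x$, so (5) still holds. We remove the jump at the end. Put $\mathcal G=\int_{\rho>0}E_H^2/\rho$.

*Dissipation.* Where $u>a$, (4) gives $E_H(F+cp)\ge\mu E_H^2/\rho$. Where $u<a$,
$$E_H(F+cp)\ge\mu\,\omega(p)^2w^2+\omega(p)^2wf.$$
Consider a component $\ell$ of $\{x:u<a,\ p>0\}$. It starts at $p=0$, and ends at $p=0$ or at $u=a$. Put
$$m=\min(r,\sup_\ell p),\qquad\Theta(u,p)=\int_0^p\omega(q)^2f(u,q)\,dq.$$
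At the endpoints of $\ell$, $\Theta$ is zero or $|\Theta|\le4\eta m^4$. On $\ell$ we have $|\Theta_u|\le\frac83\eta m^3$. Also $\int_\ell p\le m$. Therefore
$$\Big|\int_\ell\omega^2wf\Big|=\Big|[\Theta]_{\partial\ell}-\int_\ell\Theta_up\Big|\le7\eta m^4.$$
If $m\ge2\lambda$, then $\int_\ell\omega^2w^2\ge(\int_0^m\omega)^2\ge m^4/64$, and the error is at most $\frac\mu2\int_\ell\omega^2w^2$. If $m<2\lambda$, then $m^4\le4\lambda^2\int_\ell w^2$. Summing over the components gives
$$D_H\ge\tfrac\mu2\mathcal G-\lambda^2\|w\|^2\,\mathbf 1_{\{\min u\le a\}}.\tag{14}$$

Fix $\lambda_1\in(0,r]$, and let $Y$ be the set of functions whose curve meets $\{A\ge\lambda_1\}$. Such a curve crosses the band $\lambda_1/2\le A\le\lambda_1$. For $\lambda\le\lambda_1/4$, $\rho$ is uniformly bounded on the band, and the increment of $H$ across it is bounded below. By Cauchy–Schwarz, $\mathcal G\ge\gamma$ on $Y$, independently of $\lambda$.

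*The error term.* Waves have $D_H=0$. Letting $\lambda\to0$ in (14), for each $\lambda_1$, shows that no wave in $X(I)$ meets $\{A>0\}$. Since $(a,0)$ is a rest point, every nonconstant wave in $X(I)$ has $\min u>a$.

It follows that $\|w\|\le Cd$ on $\{u\in X(I_\delta):\min u\le a\}$ for small $\delta$. Otherwise Lemma 4 would give functions with $d/\|w\|\to0$ converging to a constant in $[\alpha,a]$. That constant is tame, which contradicts Lemma 5. Hence
$$D_H\ge\tfrac\mu2\mathcal G-C\lambda^2d^2,$$
with $C$ independent of $\lambda$. By (5), this gives the inequalities (10) for $Y$.

*Removing the jump.* Fix $\lambda$, and put $H^\tau=\tau^{-1}\int_0^\tau H(u+t,p)\,dt$. This is an energy with $\rho\ge0$. For small $\tau$, both $E_H$ and $E_{H^\tau}$ vanish unless the curve meets $\{A\ge\lambda/2\}$. On curves that do, $d$ is bounded below when $\delta$ is small, by Lemma 4. Moreover, as $\tau\to0$,
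$$|E_{H^\tau}-E_H|\le o(1)(1+|w|)+C\,\mathbf 1_{\{|u-a|\le\tau,\ p\ge\lambda/2\}}.$$
The first term has norm $o(1)d$, uniformly in $u$. So does the second. Indeed, a sequence violating this would have bounded $d$, and hence a subsequence with a $C^1$ limit. For that limit the set $\{x:u=a,\ p\ge\lambda/2\}$ would have positive measure, whereas it is finite.

Thus $\|E_{H^\tau}-E_H\|\le o(1)d$, and $Y$ is negligible. By (L1), $a$ is a pinch. It is tame because $|h'(a)|<1$. ∎

## 6. Proof of Theorem 1

Call the endpoint $\beta$ *degenerate* if zeros of $h$ accumulate at it from inside $I$. Call it *reflecting* if $h<0$ just left of it. For $\alpha$ use the mirror definitions, so that reflecting means $h>0$ just right of $\alpha$.

**Step 1. Each endpoint is degenerate or reflecting.**

Otherwise, by symmetry, $h>0$ on some $[a,\beta)$. The branches from $(a,0)$ are nonzero on $(a,\beta)$ for every speed. For $c<c_\beta$ we have $B(\beta,0,c)>0$. So positive solutions increase near $(\beta,0)$, and the upper branch passes $\beta$. Likewise the lower branch passes $\beta$ for $c>c_\beta$. This contradicts Lemma 11(b).

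**Step 2. Behaviour at a degenerate endpoint.**

If $\alpha$ is degenerate, then $h(\alpha)=h'(\alpha)=0$. Fix $c$ and $\sigma>0$, and put $B_0=B(\alpha,0,c)$. For a zero $a$ of $h$, the term $h/P$ is uniformly small in the cone $P\ge\sigma|u-a|$, provided $a,u\in[\alpha,\alpha+r]$ and $r$ is small. Comparison with lines gives the following, for small $r$ independent of $a$.

- If $\sigma<B_0$, a solution positive at $a$ stays above $\sigma(u-a)$ on $[a,\alpha+r]$.
- If $B_0<-\sigma$, it stays above $\sigma(a-u)$ on $[\alpha,a]$.
- If $\sigma>B_0$, a positive solution with $P(\alpha+)=0$ stays below $\sigma(u-\alpha)$ near $\alpha$.

Consequently, every positive solution with $P(\alpha+)=0$ satisfies
$$\lim_{u\downarrow\alpha}\frac{P(u)}{u-\alpha}=B(\alpha,0,c).\tag{15}$$
By symmetry, the same formula holds for negative solutions, and at a degenerate $\beta$.

**Step 3. Lowering the speed makes a solution pass $\beta$.**

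Let $\tilde P$ be a solution of speed $\tilde c$, positive on $[u_0,\beta)$. Let $P$ have speed $c<\tilde c$, with $P(u_0)\ge\tilde P(u_0)$. We claim that $P$ passes $\beta$.

By comparison, $P>\tilde P$ on $(u_0,\beta)$. If $P$ does not pass, both solutions tend to zero at $\beta$. If $\beta$ is reflecting, then
$$(P-\tilde P)'=h\Big(\frac1P-\frac1{\tilde P}\Big)+B(u,P,c)-B(u,\tilde P,\tilde c)\tag{16}$$
is positive near $\beta$, which is impossible. If $\beta$ is degenerate, (15) gives $P<\tilde P$ near $\beta$, which is also impossible.

**Step 4. There are two arcs spanning $I$.**

By Step 1, there are interior points where $h\ge0$ and interior points where $h\le0$. Fix a small $\varepsilon>0$. Consider the speeds for which the solution with $P(\alpha)=\varepsilon$ is positive on $I$ and has $P(\beta)>\varepsilon$. This set is open and contains all sufficiently negative speeds. By (L2), it is bounded above by $c_*$.

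By Lemma 10(a), the solution at the supremum is positive on $I$. It therefore has $P(\alpha)=P(\beta)=\varepsilon$. By (L2), its speed lies in $[-c_*,c_*]$.

Let $\varepsilon\to0$ along a subsequence and use Lemma 10(a) again. We obtain a solution $P_+>0$ on $(\alpha,\beta)$, of speed $c_+$, vanishing at both endpoints. By symmetry there is such a solution $P_-<0$, of speed $c_-$. The substitution $u\mapsto-u$ exchanges $c_+$ and $c_-$, so we may assume $c_-\le c_+$.

**Step 5. The endpoint $\alpha$ is reflecting.**

Suppose it is degenerate. Then (15) gives $c_+\le c_\alpha\le c_-$. So all three speeds are equal, and $P_+=o(u-\alpha)$.

Take $c<c_\alpha$ close to $c_\alpha$, and $0<\sigma<B(\alpha,0,c)$. Choose $r$ as in Step 2, with $P_+(\alpha+r)<\sigma r/2$. Let $a\in(\alpha,\alpha+r/2)$ be any zero of $h$. Every solution of speed $c$ with $P(a)>0$ exceeds $P_+$ at $\alpha+r$, so it passes $\beta$ by Step 3. This contradicts Lemma 12.

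**Step 6. The speeds $c_-$ and $c_+$ are equal.**

Let $P_{a,c}$ be the upper branch from $(a,0)$, for $a$ near $\alpha$. Put $\Delta=P_{a,c}-P_+$. Then $\Delta(a)\to0$ as $a\downarrow\alpha$. Near $\alpha$ we have $h>0$, so the first term in (16) has the sign opposite to $\Delta$. This has two consequences, each with a mirror version for lower branches.

(i) Near $\alpha$, $|\Delta|'\le C|\Delta|+C|c-c_+|$. By Gronwall's inequality and continuous dependence, $P_{a,c}\to P_+$ locally uniformly in $(\alpha,\beta)$ as $(a,c)\to(\alpha,c_+)$.

(ii) Fix $c<c_+$. On a fixed neighbourhood of $\alpha$, $\Delta'$ is bounded below by a positive constant while $\Delta<0$. So for $a$ near $\alpha$ the branch reaches $P_+$, and it passes $\beta$ by Step 3.

If $c_-<c_0<c_+$, then by (ii) both branches of speed $c_0$ from some $a$ pass $\beta$. But Step 3 and Lemma 11(b) imply:

$(*)$ There is no $a\in(\alpha,\beta)$ with $h(a)>0$ whose two branches, at a common speed, are nonzero on $(a,\beta)$.

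Indeed, after moving such an $a$ slightly to the left, Step 3 supplies the remaining hypotheses of Lemma 11(b). Hence $c_-=c_+=:c_0$.

**Step 7. The contradiction.**

Since the speeds are equal, Step 5 also applies to $\beta$. So both endpoints are reflecting. If neither is a zero of $h$, then $P_+$ and $P_-$ form a periodic orbit with range $I$, which was excluded. By symmetry, assume $h(\alpha)=0$.

Fix an interior point $b$ with $h<0$ on $[b,\beta)$. By (i), there is $\tau>0$ such that both branches from $(a,0)$ are nonzero on $(a,b]$ whenever $|c-c_0|\le\tau$ and $a$ is near $\alpha$. Let $b_+(c)$ and $b_-(c)$ be the first zeros of the upper and lower branch in $(b,\beta)$, with value $\beta$ if there is none. These functions are continuous, because orbits cross the axis transversally where $h<0$.

Take $a$ so close to $\alpha$ that $S(a,b)$ is negligible, by the mirror version of Lemma 10(b). By (ii), we may also arrange $b_+(c_0-\tau)=\beta=b_-(c_0+\tau)$. Then $b_+(c)=b_-(c)$ for some $c$.

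If the common value is $\beta$, this contradicts $(*)$. Otherwise the two branches form a periodic orbit, contradicting Lemma 11(a). Hence $[-R,R]$ is good, and Theorem 1 is proved. ∎

**Proof of the Corollary.** A rotating wave of nonzero speed is a nonstationary periodic solution, so it excludes strict decrease. If there is none, Theorem 1 gives the required function.

Let $F$ be even in $p$, and suppose a nonconstant wave has speed $c\ne0$. Its reflection has speed $-c$ and the same range $[a,b]$, where $h(a)>0>h(b)$. Let $P$ and $\tilde P$ be the two upper arcs, with $P$ the one of smaller speed. By (16), near $a$ the difference $P-\tilde P$ increases wherever it is negative. So $P\ge\tilde P$ near $a$. The argument of Step 3 then gives $P(b)>0$, a contradiction. ∎

## 7. Proof of Theorem 2

We now use the original $f$, without cutoff. The growth condition gives $|(P^2)'|\le C(1+P^2)$ locally in $u$, so solutions of (13) do not blow up. Also $h>0$ for $u\ge M$, and $h<0$ for $u\le-M$.

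Let $Q_0=[-M,M]\times[-M',M']$ with $M'$ large. Each point $(u,p)\notin Q_0$ lies in two tubes of different constant speeds, both defined on the whole plane:

- If $|u|\le M$ and $|p|>M'$, the solutions of speeds $0$ and $1$ through nearby points are nonzero on $[-M,M]$. They are therefore nonzero on $\mathbb R$.
- If $u>M$ and $p\ge0$, then for all sufficiently negative $c$ the orbit has a turning point $(a,0)$ with $a>M$. Both branches extend to $u=+\infty$, as do those of nearby orbits.

The other cases are symmetric. Choose countably many such pairs of tubes, so that every point outside $Q_0$ has $\rho>0$ for both members of some pair. Sum them with positive weights, so small that the series for $H$, $\nabla H$ and $\rho$ converge locally uniformly.

The sum $H_0$ has $\rho\ge0$ everywhere, $\rho>0$ off $Q_0$, and $D_{H_0}\ge0$. Because the two speeds in each pair differ, (7) gives, for every compact $Q$ disjoint from $Q_0$,
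$$D_{H_0}\ge\gamma_Q\int_{\{(u,p)\in Q\}}\big((w+f)^2+p^2\big).$$

It follows that $D_{H_0}$ is bounded away from zero on curves meeting $Q$. Otherwise, apply the inequality to a compact neighbourhood of $Q$ disjoint from $Q_0$. On a fixed short $x$-interval, a sequence of curves starting in $Q$ would converge to a solution of $w+f=0$ with $p=0$. But there is no rest point in $Q$. Thus
$$D_{H_0}\ge\gamma'_Q\Big(1+\int_{\{(u,p)\in Q\}}w^2\Big)\quad\text{on curves meeting }Q.\tag{17}$$

Choose boxes $Q_0\Subset Q_1\Subset Q_2=[-R,R]^2$. Let $H_1$ be the energy of Theorem 1 on $Q_2$. Let $\chi=\chi_1(u)\chi_2(p)$ be a smooth cutoff, equal to $1$ on $Q_1$ and supported inside $Q_2$. For large $N$, $H=\chi H_1+NH_0$ is an energy with $\rho>0$ on $\mathbb R^2$.

Put $Q=\overline{Q_2\setminus Q_1}$. Every curve satisfies
$$D_{\chi H_1}\ge-C\Big(1+\int_{\{(u,p)\in Q\}}w^2\Big).$$
For large $N$, (17) therefore gives $D_H>0$ on curves meeting $Q$. Curves outside $Q_2$ have $D_H=ND_{H_0}>0$. Curves inside $Q_1$ have $D_H\ge\kappa d^2$. Finally, waves have $D_H=0$, since $\int pE_H=0$. ∎

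## 8. Proof of Proposition 3

The stationary equation $U''+UU'+U-U^3=0$ has saddles at $(\pm1,0)$. They are joined by the orbits
$$p=1-u^2\qquad\text{and}\qquad p=-\tfrac12(1-u^2).$$
The origin has eigenvalues $\pm i$. So the orbit from $(0,p_0)$, with $0<p_0<1$, turns inside this cycle and returns to $u=0$. By the symmetry $U(x)\mapsto-U(-x)$, it is odd and periodic.

As $p_0\uparrow1$, these orbits approach the cycle, and their periods $T(p_0)$ tend to infinity. Choose a sequence $p_0\uparrow1$ with $T'(p_0)\ne0$. For these orbits, the $T$-periodic kernel of the linearization
$$\mathcal L\phi=\phi''+U\phi'+(U'+1-3U^2)\phi$$
is spanned by $U'$. The weight $m=\exp\int_0^xU$ is periodic, and $m\mathcal L$ is symmetric. So the kernel of $\mathcal L^*$ is spanned by $mU'$.

Suppose $V$ is nonincreasing on circles of all lengths. Then $D_H(U+\varepsilon\phi)\ge0$ for all smooth $T$-periodic $\phi$ and all small $\varepsilon$ of either sign. Hence $\int_0^TE_H[U]\,\mathcal L\phi=0$, and $E_H[U]$ is a multiple of $mU'$. Since $\int_0^TE_H[U]\,U'=0$, that multiple is zero. Thus $H$ is constant on each of these orbits.

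Passing to the limit gives
$$H(u,1-u^2)=H\big(u,-\tfrac12(1-u^2)\big),\qquad|u|<1.$$
Near $(1,0)$ we have $H(u,p)-H(u,0)=\frac12\big(L_{pp}(1,0)+o(1)\big)p^2$. Letting $u\uparrow1$ gives $L_{pp}(1,0)=\frac14L_{pp}(1,0)$, which contradicts $L_{pp}>0$. ∎
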